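\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}_3}
\newcommand{\pl}{\mathbb{P}}
\newcommand{\F}{{\mathrm{F}_4}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the motivic decomposition of anisotropic
varieties of type $\F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
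We give a short proof of a theorem of Nikolenko, Semenov and
Zainoulline: the Chow motive of an anisotropic form of $\F/P_1$ or
$\F/P_4$ split by a cubic extension is a sum of eight twists of one
indecomposable motive of rank $3$. In place of Schubert calculus we use
the fact that the lines through a point sweep out a $7$-dimensional
cone of degree prime to $3$. We also recover the isomorphism between
the motives of the two varieties. The base field is arbitrary and the
coefficients are integral.
\end{abstract}

\section{Introduction}

M.~Rost \cite{Ro98} showed that the motive of a Pfister quadric is
built from twists of a single summand. S.~Nikolenko, N.~Semenov and
K.~Zainoulline \cite{NSZ} found the same phenomenon at the prime $3$,
for varieties of type $\F$. The purpose of this paper is to derive
their result from a dimension count.

Let $k$ be any field and $G$ the split simple $k$-group of type $\F$.
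Denote by $P_i$ the standard maximal parabolic subgroup obtained by
omitting the simple root $\alpha_i$, in Bourbaki's numbering. A variety
is called \emph{anisotropic} if it has no rational point.

\begin{thm}[\cite{NSZ}]\label{mainthm}
Let $X$ be an anisotropic $k$-variety which becomes isomorphic to
$G/P_1$ or to $G/P_4$ over a cubic field extension $k'/k$. Then there
is an indecomposable Chow motive $R$ with integral coefficients such
that
$$
\M(X)\cong\bigoplus_{i=0}^7R(i)\qquad\text{and}\qquad
R_{k'}\cong\zz\oplus\zz(4)\oplus\zz(8).
$$
\end{thm}

The same method yields the second theorem of that paper.

\begin{thm}[\cite{NSZ}]\label{motisom}
Let $\mathcal G$ be an anisotropic $k$-group of type $\F$ split by a
cubic field extension. Its varieties $X_1$ and $X_4$ of parabolic
subgroups of types $P_1$ and $P_4$ have isomorphic integral motives.
\end{thm}

The proof in \cite{NSZ}, modelled on N.~Karpenko's construction of the
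Rost motive \cite{Ka98}, writes down eight idempotents on each variety.
It depends on multiplication tables obtained from the Pieri and
Giambelli formulae, partly by computer. V.~Petrov, Semenov and
Zainoulline \cite{PSZ} later obtained the theorem from their general
theory of generically split varieties, which rests on the
$J$-invariant and on V.~Kac's results on the Chow ring of a split
group. Other general approaches to such varieties are developed in
\cite{VZ} and \cite{PS21}.

Our argument runs as follows. The relation ``two points lie on a line''
is a correspondence on $X$ defined over $k$. It sends the seventh power
of the hyperplane class to an integer prime to $3$. Modulo $3$, this
allows one to split off eight twists of a nonzero summand. The rank of
any summand is divisible by $3$, and the total rank is $24$. So the
summand has rank $3$ and nothing is left over.

The proof treats both varieties at once. It uses no multiplication
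table, no splitting of the group over $k(X)$, no Chow ring of $G$ and
no Krull--Schmidt theorem; on the other hand, it does not express the
idempotents in the Schubert basis. Beyond standard facts on $G/P$ we
quote Demazure's description of $\Aut(G/P)$, Rost nilpotence, and
classical results on Albert algebras. The original proof relies on all
three as well.

Several ingredients are borrowed. Reduction modulo $3$ and the use of
powers of the hyperplane class to shift a summand come from
\cite{NSZ}. The minimal idempotent of \ref{minimal} is Karpenko's upper
summand; the trace argument of \ref{trace} and the comparison of upper
summands by taking powers are also his \cite[\S2]{Ka13}. That suitable
rational cycles produce twists of the upper summand is the idea of the
shell technique \cite{GPS}, which goes back to A.~Vishik's work on
quadrics. The lifting of bases in \ref{integral} is as in
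\cite[\S2]{PSZ}. Lines on $G/P$ are described in \cite{LM}, and
equivariant correspondences are applied to motives in \cite{NPSZ}. What
we add is the observation that the cone of lines supplies exactly as
many twists as the rank permits.

Section~\ref{ratcyc} translates the problem into linear algebra.
Section~\ref{geom} establishes the two properties of $X$ that we need,
and Section~\ref{constproj} deduces both theorems.

\section{Motives and rational correspondences}\label{ratcyc}

In this section we fix notation and state the general facts used below.

\begin{ntt}\label{twist}
Let $P$ be $P_1$ or $P_4$. By \cite{De77} the automorphism group scheme
of $G/P$ is $G$. Hence the variety $X$ of Theorem~\ref{mainthm} is the
twist of $G/P$ by a $G$-torsor $\xi$ which is trivial over $k'$. The
varieties of Theorem~\ref{motisom} are anisotropic twists of $G/P_1$
and $G/P_4$ by one and the same torsor. In this section $X$ and $Y$ are
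twists by $\xi$ of $G/P_1$ or $G/P_4$, and a prime denotes extension of
scalars to $k'$.
\end{ntt}

\begin{ntt}
By the Bruhat decomposition $\CH(X')$ is a free abelian group. The
degrees of the Weyl group are $2,6,8,12$ for $\F$ and $2,4,6$ for
$\mathrm B_3$ and $\mathrm C_3$. Therefore the Poincar\'e polynomial of
$\CH(X')$ is
\begin{equation}\label{poincare}
\frac{(1-t^8)(1-t^{12})}{(1-t)(1-t^4)}=(1+t+\dots+t^7)(1+t^4+t^8).
\end{equation}
In particular $\dim X=15$, and $\CH(X')$ has rank $24$. We write $\one$
for the fundamental class.

The K\"unneth formula and Poincar\'e duality (see \cite{Ko91}) identify
$$
\CH(X'\times Y')=\Hom(\CH(X'),\CH(Y')),\qquad
\varphi(z)=\pr_{2*}(\varphi\cdot\pr_1^*z).
$$
Thus $(a\times b)(z)=\deg(az)\,b$, and correspondences compose as maps.
A correspondence of codimension $15+n$ raises codimension by $n$; we
say that it has \emph{degree} $n$. We use Manin's convention
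\cite{Ma68}, in which the correspondences of degree $n$ over $k$ are
the morphisms $\M(X)(n)\to\M(Y)$. By transposition, the theorems read
the same in the covariant convention.
\end{ntt}

\begin{ntt}\label{rational}
A class over $k'$ is \emph{rational} if it comes from a class over $k$.
A class modulo $3$ is rational if it is the reduction of a rational
class. Sums, products and composites of rational classes are rational.
We have two sources of such classes.
\begin{itemize}
\item[(i)] Equivariant line bundles on $G/P_i$ and $G$-stable closed
subvarieties of $G/P_i\times G/P_j$ can be twisted by $\xi$, so their
classes are rational.
\item[(ii)] For every $z\in\CH(X'\times Y')$ the class $3z$ is
rational. Indeed, over $\bar k$ the push-forward of $z$ to $X\times Y$
becomes the sum of the three conjugates of $z$, counted with
multiplicity if $k'/k$ is inseparable. These differ by the action of
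$G(\bar k)$, which is trivial on Chow groups because $G$ is a connected
linear group.
\end{itemize}
By (ii), \emph{a correspondence is rational as soon as it is rational
modulo $3$.}
\end{ntt}

\begin{ntt}[Rost nilpotence]\label{nilp}
For a projective homogeneous variety $X$, the kernel of
$\End\M(X)\to\End\M(X')$ consists of nilpotent elements
\cite[Thm.~8.2]{CGM}. This has the following standard consequences.
\begin{itemize}
\item[(i)] A nonzero idempotent remains nonzero over $k'$.
\item[(ii)] Orthogonal rational idempotents of degree $0$ with sum
$\id$ lift to orthogonal idempotents over $k$ with sum $\id$
\cite[Prop.~27.4]{AF}.
\item[(iii)] Let $M$ and $N$ be twists of summands of $\M(X)$ and
$\M(Y)$. If there are mutually inverse rational isomorphisms between
$M'$ and $N'$, then $M\cong N$. Indeed, lift them to morphisms between
$M$ and $N$. Each composite differs from the identity by a nilpotent
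element, so it is invertible.
\end{itemize}
\end{ntt}

\section{Lines and points on varieties of type $\F$}\label{geom}

From now on $X$ is as in Theorem~\ref{mainthm}. In this section we
construct one rational correspondence, and we find a constraint on the
traces of rational correspondences.

\begin{ntt}
Let $\alpha$ be the simple root omitted from $P$ and $\omega$ its
fundamental weight. The ample generator $L$ of $\Pic(G/P)$ is
$G$-equivariant, since $G$ is simply connected. So its class
$h\in\CH^1(X')$ is rational. The bundle $L$ embeds $G/P$ into $\pl(U)$,
where $U=H^0(G/P,L)^*$ is the Weyl module of highest weight $\omega$,
as the orbit of the highest weight line $[x]$ (see
\cite[II.2.13, II.8.5]{Ja}).
\end{ntt}

\begin{lem}\label{cone}
There is a rational correspondence $\rho$ of degree $-7$ on $X'$ such
that $\rho(h^7)=d\cdot\one$, where $d$ is prime to $3$.
\end{lem}

\begin{proof}
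It suffices to find a $P$-stable closed subvariety $C\subset G/P$ of
dimension $7$ and of degree $d$ prime to $3$. For then
$$
Z=\{(gc,gP)\mid g\in G,\ c\in C\}\subset G/P\times G/P
$$
is a $G$-stable closed subvariety of codimension $8$, whose second
projection is a locally trivial fibration with fibre $C$, and we may
take $\rho=[Z]$.

Let $B\subset P$ be the standard Borel subgroup and $H$ the derived
group of the standard Levi subgroup of $P$. Then $P=HB$, and $H$ fixes
$x$. Since $\langle\omega,\alpha^\vee\rangle=1$, the vector $x$
generates the standard representation $\langle x,y\rangle$ of the group
$\mathrm{SL}_2$ attached to $\alpha$, where $y$ has weight
$\omega-\alpha$. So the line $\ell=\pl\langle x,y\rangle$ lies in
$G/P$. It is $B$-stable, because $\omega$ is the only weight of $U$
above $\omega-\alpha$. Put
$$
C=P\ell=H\ell .
$$
This is the union of the lines joining $[x]$ to the points of the orbit
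$S=H[y]$.

Let $\beta$ be the unique simple root adjacent to $\alpha$; the edge
between them is simple. For $H$, the vector $y$ is a highest weight
vector, and its weight is the fundamental weight of $\beta$. Hence $S$
is the image of $H/Q$, where $Q$ is the maximal parabolic subgroup of
$H$ omitting $\beta$, and $\mathcal O(1)$ pulls back to the ample
generator of $\Pic(H/Q)$. The variety $H/Q$ is classical:
$$
\begin{array}{c|c|c|l|c|c}
P&H&\beta&\multicolumn{1}{c|}{H/Q}&\text{dimension}&\text{degree}\\
\hline
P_1&\mathrm{Sp}_6&\alpha_2&\text{Lagrangian Grassmannian}&6&16\\
P_4&\mathrm{Spin}_7&\alpha_3&\text{spinor variety, a quadric}&6&2
\end{array}
$$
By ampleness the map $H/Q\to S$ is finite, so $\dim S=6$ and $\deg S$
divides $16$. Finally, the roots of $H$ do not involve $\alpha$, so $S$
lies in the hyperplane spanned by the weight spaces other than
$\langle x\rangle$. Thus $C$ is a cone over $S$ with vertex outside
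this hyperplane. It has dimension $7$ and degree $\deg S$.
\end{proof}

\begin{ntt}\label{albert}
The group $G$ is the automorphism group of the split Albert algebra.
Twisting by $\xi$ gives an Albert algebra $J$, whose cubic norm $N$ is
preserved by $\Aut(J)={}_\xi G$. The following facts hold in every
characteristic; see the survey \cite{Pe19}.
\begin{itemize}
\item[(i)] Either $N$ is anisotropic, that is, $J$ is a division
algebra, or $J$ is an algebra of hermitian $3\times3$ matrices over an
octonion algebra $O$. In the second case $O$ is determined by $J$, and
$J$ is split if and only if the quadratic norm of $O$ is isotropic.
\item[(ii)] There is an invariant $g_3(J)\in H^3(k,\zz/3(2))$,
compatible with field extensions, which is nonzero if and only if $J$
is a division algebra \cite{Ro91,PR96,PR97}.
\end{itemize}
The next lemma is a well-known consequence.
\end{ntt}

\begin{lem}\label{points}
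Every closed point of $X$ has degree divisible by $3$.
\end{lem}

\begin{proof}
Suppose that $X$ has a point over an extension $E/k$ of degree prime to
$3$. Its stabilizer is a proper parabolic subgroup of $\Aut(J_E)$, so
this group contains a copy of $\mathbb G_m$. A nonzero vector
$z\in J_E$ of weight $n\ne0$ satisfies $N(z)=t^{3n}N(z)$ identically in
$t$, whence $N(z)=0$. Thus $g_3(J)_E=0$, and $g_3(J)=0$ by restriction
and corestriction.

So $J$ is an algebra of hermitian matrices over some $O$. As $J$ splits
over $k'$, the norm of $O$ is isotropic over $k'$. By Springer's
theorem on extensions of odd degree it is isotropic over $k$. Then $J$
is split, $\xi$ is trivial and $X$ has a rational point, contrary to
the hypothesis.
\end{proof}

\begin{cor}\label{trace}
A rational correspondence of degree $0$ acts on $\CH(X')$ with trace
divisible by $3$.
\end{cor}

\begin{proof}
The trace of $a\times b$ is $\deg(ab)$. By linearity, the trace of
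$\varphi$ is the degree of the restriction of $\varphi$ to the
diagonal. If $\varphi$ is rational, this is the degree of a zero-cycle
on $X$.
\end{proof}

\section{Construction of the idempotents}\label{constproj}

In this section we prove the two theorems. We first decompose
$\CH(X')/3$, then lift the decomposition to $\CH(X')$, and finally
descend to $k$.

\paragraph{\it Proof of Theorem \ref{mainthm}}

Put $V=\CH(X')/3$, graded by codimension. Let $A^n$ be the group of
rational endomorphisms of $V$ of degree $n$. Multiplication by $h$ is
given by the push-forward of $h$ along the diagonal, so it is an
element $m\in A^1$. By Lemma~\ref{cone}, for $0\le i\le7$ the element
$$
a_i=d^{-1}\rho\,m^{7-i}\in A^{-i}\qquad\text{satisfies}\qquad
a_i(h^i)=\one .
$$

\begin{ntt}\label{minimal}
Among the idempotents of $A^0$ fixing $\one$, choose one of minimal
rank and call it $e$. Then
\begin{equation}\label{power}
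c\in eA^0e,\quad c(\one)=\one\qquad\Longrightarrow\qquad
c^n=e\ \text{ for some }n\ge1 .
\end{equation}
Indeed, $A^0$ is finite, so some power $c^n$ is idempotent. It fixes
$\one$, its image lies in the image of $e$, and its kernel contains the
kernel of $e$. By minimality it equals $e$.
\end{ntt}

\begin{lem}\label{shifts}
There are elements $u_i\in A^ie$ and $v_i\in eA^{-i}$, $0\le i\le7$,
such that $v_iu_j=\delta_{ij}e$.
\end{lem}

\begin{proof}
We use descending induction on $i$. Suppose that $u_j$ and $v_j$ have
been found for $i<j\le7$, and put
$$
q=\id-\sum_{j>i}u_jv_j\in A^0 .
$$
Then $qu_j=0$ and $v_jq=0$ for $j>i$, and $q^2=q$. Moreover
$q(h^i)=h^i$, because $v_j(h^i)$ has negative codimension for $j>i$.
Hence $c=e\,a_i\,q\,m^i e$ fixes $\one$, and $c^n=e$ for some $n$ by
\eqref{power}. Set
$$
u_i=q\,m^ie,\qquad v_i=c^{n-1}e\,a_i\,q .
$$
Then $v_iu_i=c^n=e$, while $v_iu_j=0$ and $v_ju_i=0$ for $j>i$.
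\end{proof}

\begin{ntt}[The count]\label{count}
Put $W=eV$. By Lemma~\ref{shifts} each $u_i$ is injective on $W$ and
the sum of the subspaces $u_iW$ is direct, so $8\dim W\le24$. On the
other hand $W\ne0$, and $\dim W\equiv\tr e\equiv0\pmod3$ by
Corollary~\ref{trace}. Therefore
$$
\dim W=3\qquad\text{and}\qquad V=\bigoplus_{i=0}^7u_iW .
$$
Since $u_i$ has degree $i$, formula \eqref{poincare} shows that $W$ has
Poincar\'e polynomial $1+t^4+t^8$. Choose a basis $w_0,w_4,w_8$ of $W$
with $w_s$ of codimension $s$. The $24$ vectors $u_iw_s$ form a
homogeneous basis of $V$.
\end{ntt}

\begin{ntt}\label{integral}
The group $\GL_n(\ff)$ is generated by elementary matrices and diagonal
matrices with entries $\pm1$, so $\GL_n(\zz)\to\GL_n(\ff)$ is onto.
Applying this in each codimension, we lift the basis $(u_iw_s)$ to a
homogeneous basis $(x_{i,s})$ of $\CH(X')$. Define endomorphisms
$\varepsilon_{ij}$ of $\CH(X')$, of degree $i-j$, by
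$$
\varepsilon_{ij}(x_{l,s})=\delta_{jl}\,x_{i,s}.
$$
The reduction of $\varepsilon_{ij}$ modulo $3$ is $u_iv_j$. So
$\varepsilon_{ij}$ is rational by \ref{rational}.

By \ref{nilp}(ii) the $\varepsilon_{ii}$ lift to orthogonal idempotents
$p_0,\dots,p_7$ of $\End\M(X)$ with sum $\id$. Put $R=(X,p_0)$.
Applying \ref{nilp}(iii) to $\varepsilon_{i0}$ and $\varepsilon_{0i}$,
we get $(X,p_i)\cong R(i)$. Hence
$$
\M(X)\cong\bigoplus_{i=0}^7R(i).
$$
The image of $\varepsilon_{00}$ has a basis in codimensions $0$, $4$
and $8$, which means that $R_{k'}\cong\zz\oplus\zz(4)\oplus\zz(8)$.

Finally, by \ref{nilp}(i) and Corollary~\ref{trace}, the rank over $k'$
of a nonzero summand of $R$ is a positive multiple of $3$. As $R$ has
rank $3$, it is indecomposable. \qed
\end{ntt}

\begin{proof}[Proof of Theorem \ref{motisom}]
We keep the above notation for $X_1$ and mark the corresponding objects
for $X_4$ with a tilde. The $G$-stable subvariety
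$$
I=G/(P_1\cap P_4)\subset G/P_1\times G/P_4
$$
has codimension $10$. Its fibres over $G/P_4$ are $5$-dimensional
quadrics with hyperplane class $h$, and its fibres over $G/P_1$ are
spaces $\pl^5$ with hyperplane class $\tilde h$. Modulo $3$ we
therefore have rational maps of degree $0$
$$
f=-\tilde e\circ[I]\circ m^5e\colon V\to\tilde V,\qquad
g=e\circ[I]^t\circ\tilde m^5\tilde e\colon\tilde V\to V,
$$
both preserving the fundamental classes. By \eqref{power} there is an
$n$ with $(gf)^n=e$ and $(fg)^n=\tilde e$. After replacing $g$ by
$(gf)^{n-1}g$ we have $gf=e$ and $fg=\tilde e$.

So in \ref{count} we may choose $\tilde w_s=f(w_s)$. The isomorphism
$\CH(X_1')\to\CH(X_4')$ sending $x_{i,s}$ to $\tilde x_{i,s}$ then
reduces to $\sum_i\tilde u_ifv_i$, and its inverse reduces to
$\sum_iu_ig\tilde v_i$. Both are rational by \ref{rational}, and
\ref{nilp}(iii) gives $\M(X_1)\cong\M(X_4)$.
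\end{proof}

\end{document}
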